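# Optimal trade-off between efficiency and performance in entangled-photon generation from biexcitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how efficiently biexciton-resonant hyperparametric scattering can generate entangled photon pairs at a prescribed statistical accuracy, or performance, $P$. Any planar source with reflectance $R$ becomes brighter by the factor $1/(1-R)$ in an unbalanced Sagnac loop closed by two dichroic mirrors. Its performance and its entangled state remain exactly the same, however many center-of-mass levels take part. For thin films we also prove that no passive surroundings give an efficiency above $E_0\epsilon$, where $\epsilon=4\sqrt P(1-\sqrt P)$ and $E_0$ is a constant of the film. The loop reaches this limit. A resonant cavity gives only $E_0\epsilon^4$, or $E_0\epsilon^2$ when the pump is coupled separately. The results concern the spectral density of pairs, and the enhancement is confined to narrow frequency windows, which we calculate.

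## I. Introduction

In biexciton-resonant hyperparametric scattering (RHPS), two pump photons create a biexciton, which decays into a polarization-entangled photon pair. The process was proposed by Savasta et al. [1] and observed in CuCl by Edamatsu et al. [2]. Its statistical accuracy is limited by accidental coincidences [3]. These become more important when excitons decay nonradiatively, because many photons then lose their partners.

Bamba and Ishihara [4,5] described this problem by two quantities. The generation efficiency $E=S/I^2$ is the coincidence signal $S$ divided by the squared pump intensity. The performance $P\propto S^2/N$, where $N$ is the accidental noise, is the signal available at a fixed signal-to-noise ratio. They showed numerically that a CuCl layer in a distributed Bragg reflector (DBR) cavity combines a high $E$ with a high $P$. Their calculation leaves open how large $E$ can be at a given $P$, and which structure is best.

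The same conflict is known in microring sources. Vernon, Liscidini, and Sipe [6] derived a trade-off between the rate and the heralding efficiency of a single resonator, and Moses et al. [7] recently confirmed it experimentally. The established remedy, due to Tison et al. [8], is to couple the pump critically while overcoupling the generated photons. This removes the penalty on the pump, but each generated photon still pays for its rapid escape. Nonlinear interference has been used against a different source of unpaired photons, the mismatch of spatial modes [9].

In this paper we go beyond separate pump coupling and find the optimum. We obtain three results.

1. Passive external optics multiply the efficiency of any planar source, including the cavity of Ref. [5], by $1/[(1-R)(1-R_p)^2]$ at unchanged $P$. Here $R$ and $R_p$ are the reflectances for the generated photons and for the pump. The pump factor is ordinary impedance matching. The factor $1/(1-R)$ is the new one.
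2. For any excitonic body in any passive surroundings, $S$ is bounded by a multiple of $\epsilon=4\sqrt P(1-\sqrt P)$.
3. For thin films the construction reaches the bound. Its advantage over separate pump coupling is $1/\epsilon$, which diverges as $P\to1$.

Section II gives the framework and the bounds. Section III solves the problem of a planar source in the loop. Section IV presents the resulting efficiencies and bandwidths, and Sec. V summarizes them.

## II. Theoretical framework

We adopt the model and approximations of Ref. [5]: the rotating-wave approximation, a coherent undepleted biexciton amplitude with a fixed damping width, and the lowest order in the pair emission. We write it in input-output form [10]. Green's function expressions for pair rates and heralding efficiencies in absorbing structures were also given by Poddubny et al. [11]. The inequalities in Sec. II C compare a linear extinction with a quadratic absorption, an idea used by Miller et al. [12] for classical scattering.

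### A. Equations of motion

We set $\hbar=1$, keep a finite set of exciton states $\mu$, and collect their annihilation operators in a vector $b(\omega)$. For a pump of frequency $\omega_{\rm in}$, the equations of Ref. [5] read

$$
b(\omega)=W(\omega)\left\{f(\omega)+K\,[b^{(1)}(2\omega_{\rm in}-\omega)]^\dagger\right\},\qquad b^{(1)}=Wf, \tag{1}
$$

$$
W(\omega)^{-1}=H_{\rm ex}-\omega-i\gamma/2-\Sigma(\omega). \tag{2}
$$

The dagger in Eq. (1) acts on each component. The matrix $H_{\rm ex}$ contains the exciton frequencies $\omega_\mu$, $\gamma>0$ is the nonradiative width, and $\Sigma$ is the self-energy due to the electromagnetic surroundings.

The symmetric matrix $K$ creates exciton pairs:

$$
K_{\mu\nu}=\sum_\lambda(\omega_\mu+\omega_\nu-\Omega_\lambda)F_{\lambda\mu\nu}\mathcal B_\lambda,\qquad
\mathcal B_\lambda=\frac{\sum_{\mu\nu}F^*_{\lambda\mu\nu}(\omega_\nu-\omega_{\rm in})\,p_\mu p_\nu}{\Omega_\lambda-2\omega_{\rm in}-i\gamma_{\rm bx}/2}. \tag{3}
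$$

Here $\Omega_\lambda$, $F_{\lambda\mu\nu}$, and $\gamma_{\rm bx}$ are the frequency, wavefunction, and width of biexciton $\lambda$. The vector $p$ is the exciton amplitude driven by the pump.

The surroundings are linear, stationary, and passive. They need not be planar, lossless, or reciprocal. Passivity allows us to write

$$
\Gamma\equiv\frac{\Sigma-\Sigma^\dagger}{i}=\sum_j g_j^\dagger g_j,\qquad
f=\sum_jg_j^\dagger a_j^{\rm in}+\sqrt\gamma\,d^{\rm in},\qquad
a_j=a_j^{\rm in}+ig_jb. \tag{4}
$$

The row vector $g_j$ couples the excitons to outgoing channel $j$, and absorption in the mirrors counts among the channels. The inputs are labeled so that the background scattering matrix is the identity. The operators $a_j^{\rm in}$ and the reservoir operators $d^{\rm in}$ are canonical, and they are in the vacuum apart from the pump.

Equation (2) implies

$$
\frac{W-W^\dagger}{i}=W^\dagger(\gamma+\Gamma)W=W(\gamma+\Gamma)W^\dagger. \tag{5}
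$$

Let $a_j^{(1)}=a_j^{\rm in}+ig_jb^{(1)}$. Omitting the factor $\delta(\omega-\omega')$, we obtain

$$
[b^{(1)},b^{(1)\dagger}]=\frac{W-W^\dagger}{i},\qquad
[a_j^{(1)},b^{(1)\dagger}]=g_jW^\dagger+g_j(W-W^\dagger)=g_jW. \tag{6}
$$

### B. Signal, noise, and performance

We observe two distinct channels, 1 and 2, at frequencies with $\omega_1+\omega_2=2\omega_{\rm in}$. We write $W_j=W(\omega_j)$ and define the emission vectors $u_j=(g_jW_j)^T$. A classical source $v$ placed in the braces of Eq. (1) radiates the amplitude $iu_j^Tv$ into channel $j$. The vectors $u_j$ can therefore be found by classical optics.

Equations (1) and (4) give $a_1=a_1^{(1)}+i(Ku_1)^T[b^{(1)}(\omega_2)]^\dagger$. By Eq. (6), the spectral densities of the coincidence signal and of the single photons are

$$
S=|\psi|^2,\qquad \psi=u_2^TKu_1, \tag{7}
$$

$$
n_1=2\,{\rm Im}\,(v^\dagger W_2v),\qquad v=Ku_1. \tag{8}
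$$

Exchanging the labels gives $n_2$. The vector $v$ is the source of the partner photon once photon 1 has been detected.

The accidental noise is $N=n_1n_2$. Up to a constant fixed by the measurement conditions, the performance of Ref. [5] is therefore

$$
P=\frac{S^2}{n_1n_2}=\eta_1\eta_2,\qquad \eta_2=\frac S{n_1},\quad \eta_1=\frac S{n_2}. \tag{9}
$$

It is the product of the two heralding efficiencies, and its ideal value is 1.

### C. Limit for arbitrary surroundings

Let $w=W_2v$, so that $\psi=g_2w$. Equations (5) and (8) give

$$
n_1=\gamma|w|^2+\sum_j|g_jw|^2\ \ge\ \gamma|w|^2+S.
$$

The Cauchy–Schwarz inequality gives $n_1\le2|v||w|$. Eliminating $|w|$, we find

$$
n_1^2\le\frac{4|v|^2}{\gamma}(n_1-S),\qquad\text{that is,}\qquad
S\le4\eta_2(1-\eta_2)\frac{|Ku_1|^2}{\gamma}. \tag{10}
$$

Next take any channel vector $g$, and let $x$ be $W^\dagger g^\dagger$ or $Wg^\dagger$. By Eq. (5),

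$$
\gamma|x|^2+|gx|^2\le x^\dagger(\gamma+\Gamma)x=2\,{\rm Im}(gWg^\dagger)\le2|gx|. \tag{11}
$$

Hence $\gamma|x|^2\le2|gx|-|gx|^2\le1$. The two choices of $x$ give

$$
\gamma|u_j|^2\le1,\qquad \gamma|p|^2\le\text{incident photon flux of the pump}. \tag{12}
$$

Equation (10) also holds with the labels exchanged. We take the geometric mean of the two versions, use Eq. (12), and note that $(1-\eta_1)(1-\eta_2)\le(1-\sqrt P)^2$. The result is

$$
\boxed{\,S\le\epsilon(P)\,\frac{\|K\|^2}{\gamma^2},\qquad \epsilon(P)=4\sqrt P\,(1-\sqrt P),\,} \tag{13}
$$

where $\|K\|$ is the largest singular value of $K$. In particular, the ideal performance is incompatible with a nonzero signal.

The bound also holds when $S$, $n_1$, and $n_2$ are averaged over conjugate frequency windows of any width. Indeed, Eqs. (10) and (12) give $n_1^2\le4\|K\|^2(n_1-S)/\gamma^2$. This inequality survives averaging because $\langle n_1\rangle^2\le\langle n_1^2\rangle$.

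### D. Model of thin films

By a thin film we mean one in which only the lowest center-of-mass level of the exciton and of the biexciton is kept. We neglect the in-plane kinetic energy against the binding energy $\Delta=2\omega_{\rm ex}-\Omega$.

Consider any number of identical films of thickness $d$ and area $\mathcal A$. They are pumped at normal incidence with an incident photon flux $I$ per unit area. The sinusoidal wavefunctions of Ref. [5] give $|F|^2=128|\Phi|^2/(9\pi^2d\mathcal A)$, where $|\Phi|^2$ is the effective volume of the biexciton.

By Eq. (3), $K$ pairs excitons in the same film with the same polarization direction and opposite in-plane wavevectors. Its strength in film $m$ is

$$
\sigma_m=\kappa\,\frac{|p_m\cdot p_m|}{\mathcal A},\qquad
\kappa=\frac{128\,|\Phi|^2\,\Delta\,|\omega_{\rm ex}-\omega_{\rm in}|}{9\pi^2d\,|\Omega-2\omega_{\rm in}-i\gamma_{\rm bx}/2|}. \tag{14}
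$$

Equation (12) gives $\sum_m\sigma_m\le\kappa I/\gamma$, so Eq. (13) becomes

$$
E\le E_0\,\epsilon(P),\qquad E_0=\kappa^2/\gamma^4. \tag{15}
$$

A stronger bound holds if the surroundings are a planar stack of isotropic layers. The wavevector and the polarization are then conserved. For V-polarized pairs, or for either polarization near normal emission, each film contributes a single state to each of $u_1$ and $u_2$. In Eq. (7), $K$ then acts as a diagonal matrix with moduli $\sigma_1\ge\sigma_2\ge\cdots$.

For vectors $s,t$ of norm at most 1, such a matrix satisfies

$$
|Kt|\,|Ks|\le\sigma_1\sigma_2+(\sigma_1-\sigma_2)\,|s^TKt|. \tag{16}
$$

By scaling, it suffices to prove this for unit vectors. Write their first components as $|t_1|=\cos a$ and $|s_1|=\cos b$, with $0\le a,b\le\pi/2$. Then

$$
|s^TKt|\ge q\equiv\sigma_1\cos a\cos b-\sigma_2\sin a\sin b,
$$

and

$$
\begin{aligned}
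|Kt|^2|Ks|^2&\le(\sigma_1^2\cos^2a+\sigma_2^2\sin^2a)(\sigma_1^2\cos^2b+\sigma_2^2\sin^2b)\\
&=[(\sigma_1-\sigma_2)q+\sigma_1\sigma_2\cos(a-b)]^2+\sigma_1^2\sigma_2^2\sin^2(a-b).
\end{aligned}
$$

The square bracket equals $\sigma_1^2\cos a\cos b+\sigma_2^2\sin a\sin b\ge0$. We may therefore increase $q$ to $|s^TKt|$, and the triangle inequality in the plane gives Eq. (16).

Now set $t=\sqrt\gamma\,u_1$ and $s=\sqrt\gamma\,u_2$, and measure $K$ in units of $\kappa I/\gamma$. Then $\sigma_1+\sigma_2\le1$ and $|s^TKt|=\Psi\equiv\sqrt{E/E_0}$. Equations (10) and (16) give

$$
\Psi^2\le\epsilon\,[\sigma_1\sigma_2+(\sigma_1-\sigma_2)\Psi]\le\epsilon\max_{0\le\xi\le1}\left[\frac{1-\xi^2}{4}+\xi\Psi\right].
$$

The maximum is $\frac14+\Psi^2$ for $\Psi\le\frac12$, and $\Psi$ otherwise. The second case requires $\epsilon>\frac12$. For a single film, $\sigma_2=0$. We conclude that

$$
E\le E_0\,\epsilon^2\quad\text{(one film)},\qquad
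E\le\frac{E_0\,\epsilon}{4(1-\epsilon)}\quad\text{(any planar stack, }\epsilon\le\tfrac12). \tag{17}
$$

At high performance, Eq. (15) can thus be reached only by leaving the purely planar geometry.

## III. Practical calculation

We now take an arbitrary planar structure of the type treated in Ref. [5] and call it the bare source. It may have any thickness and any number of exciton and biexciton levels, and its mirrors may absorb or transmit. The pump is at normal incidence, and $\omega_1\ne\omega_2$.

The backward emission at the two angles $\pm\theta$ is led along two arms of equal length to a beam splitter. The sample thereby becomes one mirror of a Sagnac loop. The splitter has two outer ports, $a$ and $b$, each with a dichroic mirror:

- The mirror at $a$ transmits $\omega_1$ to detector 1 and returns $\omega_2$.
- The mirror at $b$ transmits $\omega_2$ to detector 2 and returns $\omega_1$.

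Sagnac loops have been used to route photon pairs by two-photon interference [13], and recycling mirrors are standard in interferometry [14]. Here we combine them so that the heralded photon is never recycled.

### A. Sample and beam splitter

The H and V polarizations are independent, and we treat one of them. We identify the exciton states of in-plane wavevectors $\pm k$ by reflection in the plane between the two arms. The biexciton amplitude is invariant under this reflection. The bare response is therefore $\tilde W\otimes\mathbb 1$, and $K=\tilde K\otimes\sigma_x$. The second factor acts on the two directions, and $\sigma_x$ is the Pauli matrix.

The bare quantities follow from Eqs. (7) and (8):

$$
v_0=\tilde K\tilde u_1,\qquad \psi_0=\tilde u_2^Tv_0,\qquad S^0=|\psi_0|^2,\qquad n_1^0=2\,{\rm Im}(v_0^\dagger\tilde W_2v_0). \tag{18}
$$

Let $\alpha$ and $\beta$ be the two-component amplitudes entering and leaving the sample along the arms. Specular reflection exchanges the arms. For a classical source $v$, the exciton amplitude $w$ and the outgoing light are

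$$
w=(\tilde W\otimes\mathbb 1)(v+h\otimes\sigma_x\alpha),\qquad
\beta=r\sigma_x\alpha+i(\tilde u^T\otimes\mathbb 1)v. \tag{19}
$$

Here $r$ is the bare reflection coefficient, and $h$ couples the incoming wave to the excitons.

The splitter is described by the symmetric unitary matrix $B=e^{i\chi\sigma_x}$ with $0\le\chi<\pi/4$. We refer $\alpha$ and $\beta$ to the outer ports, and we rotate $v$ and $w$ by $\mathbb 1\otimes B$. This preserves $v^\dagger w$. Equation (19) keeps its form, with $\sigma_x$ replaced by the unitary matrix

$$
M=B\sigma_xB=\begin{pmatrix}i\rho&\tau\\ \tau&i\rho\end{pmatrix},\qquad \rho=\sin2\chi,\quad\tau=\cos2\chi. \tag{20}
$$

### B. Dichroic mirrors

At $\omega_1$ the mirrors impose $\alpha=(0,\mu_1\beta_b)^T$, and at $\omega_2$ they impose $\alpha=(\mu_2\beta_a,0)^T$. The coefficients $\mu_j$ include the propagation phases and satisfy $|\mu_j|\le1$. We define $z_j=ir_j\mu_j$.

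Let $\beta^0$ be the source term in the second of Eqs. (19). At $\omega_1$ we find

$$
\beta_b=\frac{\beta_b^0}{1-\rho z_1},\qquad \beta_a=\beta_a^0-\frac{i\tau z_1}{1-\rho z_1}\beta_b^0.
$$

The same relations hold at $\omega_2$ with $a\leftrightarrow b$. The emission vectors of the complete system are therefore $u_j=\tilde u_j\otimes Bx_j$, with

$$
x_1=\begin{pmatrix}1\\ -i\tau z_1/(1-\rho z_1)\end{pmatrix},\qquad
x_2=\begin{pmatrix}-i\tau z_2/(1-\rho z_2)\\ 1\end{pmatrix}. \tag{21}
$$

In the rotated basis, the source $Ku_1$ of the partner photon is $v_0\otimes y$, where

$$
y=Mx_1=\frac1{1-\rho z_1}\begin{pmatrix}i(\rho-z_1)\\ \tau\end{pmatrix}. \tag{22}
$$

### C. Signal and single-photon intensities

Equation (7) gives

$$
\psi=\psi_0\,x_2^Ty=\psi_0\,\frac{\tau\,(1-z_1z_2)}{(1-\rho z_1)(1-\rho z_2)}. \tag{23}
$$

To evaluate Eq. (8), we solve Eq. (19) at $\omega_2$ with the source $v_0\otimes y$. The wave reaching the closed port is $\beta_a=i\psi_0y_a/(1-\rho z_2)$, and it returns as $\alpha=\mu_2\beta_a\,e_a$, where $e_a=(1,0)^T$. Since $M$ is unitary, $y^\dagger Me_a=x_1^\dagger e_a=1$. Thus

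$$
n_1=2\,{\rm Im}(v^\dagger w)=|y|^2n_1^0+2\,{\rm Im}\left[(v_0^\dagger\tilde W_2h_2)\,\mu_2\beta_a\right].
$$

Substituting $\mu_2=-iz_2/r_2$ and Eq. (22), we obtain

$$
n_1=\frac{|\rho-z_1|^2+\tau^2}{|1-\rho z_1|^2}\,n_1^0
+2\,{\rm Re}\,\frac{\zeta\,z_2(\rho-z_1)}{(1-\rho z_1)(1-\rho z_2)},\qquad
\zeta=\frac{\psi_0\,v_0^\dagger\tilde W_2h_2}{r_2}. \tag{24}
$$

Exchanging the labels gives $n_2$. Equations (23) and (24) involve no approximation beyond those of Sec. II A.

## IV. Results

### A. Enhancement for any planar source

We tune the mirrors to

$$
z_1=z_2=\rho. \tag{25}
$$

This is possible for every $\rho^2\le R\equiv\min(|r_1|^2,|r_2|^2)$. Equations (23) and (24) then reduce to

$$
\psi=\frac{\psi_0}{\tau},\qquad n_1=\frac{n_1^0}{\tau^2},\qquad n_2=\frac{n_2^0}{\tau^2}. \tag{26}
$$

The signal grows by $1/\tau^2$, while $\eta_1$, $\eta_2$, and $P$ are unchanged.

The reason is visible in Eq. (22). Recycling enhances the detection amplitude of photon 1. Under condition (25), however, $y_a=0$: the two paths of its partner interfere destructively at the port that would return it to the sample. The partner leaves in a single pass and suffers no extra absorption. The same holds with the two photons exchanged.

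Near normal emission, H and V have the same $r_j$, so Eq. (25) holds for both. At larger angles we take $R$ as the minimum over both polarizations and choose $\mu_j$ for each. The HH and VV amplitudes then acquire the same factor $1/\tau$, and the entangled state is preserved.

The pump travels in a separate channel and can be impedance matched as in Refs. [8,14]. A lossless mirror of reflectance $R_p$ on the pump axis, tuned to resonance, raises the intensity on the sample by $1/(1-R_p)$. Since $K$ is proportional to this intensity, $S$, $n_1$, and $n_2$ all grow by $1/(1-R_p)^2$. Choosing $\rho^2=R$, we arrive at

$$
\boxed{\,E=\frac{E^{\rm bare}}{(1-R)(1-R_p)^2},\qquad P=P^{\rm bare}.\,} \tag{27}
$$

Equation (27) holds throughout the nano-to-bulk crossover regime. It applies to the DBR cavity of Ref. [5] at every thickness, and it requires only the linear reflectances of that cavity.

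The gain tends to be largest for the sources with the highest performance. For lossless mirrors and an opaque back mirror, only one channel is open and $r=1+ig\tilde Wg^\dagger$. The first inequality in Eq. (11) is then an equality, so that

$$
1-|r_j|^2=\gamma|\tilde u_j|^2. \tag{28}
$$

Define the phase-matching overlap $C_2=|\psi_0|/(|\tilde u_2||\tilde K\tilde u_1|)$, and likewise $C_1$. Equations (10) and (28) give

$$
\frac1{1-R}\ge\min_{j=1,2}\frac{C_j^2}{4\eta_j(1-\eta_j)}. \tag{29}
$$

### B. Optimal efficiency of thin films

Consider one thin film in a lossless cavity, placed at an antinode of a perfect back mirror. As in the thickness scans of Ref. [5], we take the limit $\omega_{1,2}\to\omega_{\rm in}$ and $\theta\to0$. The pump is linearly polarized.

Let $r_L$ be the reflection coefficient of the front mirror, referred to the center of the film. Let $\Gamma_0$ be the radiative width without mirrors. Summing the multiple reflections gives

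$$
\Sigma=i\Gamma_0\,\frac{1+r_L}{1-r_L},
$$

apart from a real shift that we absorb in $\omega_{\rm ex}$. This maps the disk $|r_L|<1$ onto the upper half-plane. We can therefore choose $\Sigma=\omega_{\rm ex}-\omega_{\rm in}+i\Gamma/2$ with any $\Gamma>0$.

For this choice $\tilde W=2i/(\gamma+\Gamma)$. Equations (18) and (28) give

$$
\eta_1=\eta_2=\eta=\frac{\Gamma}{\gamma+\Gamma},\qquad P=\eta^2,\qquad
1-R=1-R_p=\gamma|\tilde u_j|^2=4\eta(1-\eta)=\epsilon. \tag{30}
$$

The pump creates $|p|^2=\epsilon I\mathcal A/\gamma$ excitons, so $|\tilde K|=\epsilon\kappa I/\gamma$ and

$$
E^{\rm bare}=E_0\,\epsilon^4.
$$

Matching the pump raises this to $E_0\epsilon^2$. By Eq. (17), that is the best any planar structure can do with one film. Adding the loop gives $E_0\epsilon$, which equals the upper bound (15).

The exact gain (27) holds for all $\omega_1\ne\omega_2$ and $\theta\ne0$, and the bare quantities are continuous in the limit taken. Hence, for every $0<P<1$,

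$$
\boxed{\,\sup E=4E_0\sqrt P\,(1-\sqrt P),\,} \tag{31}
$$

where the supremum runs over all passive surroundings and any number of identical thin films. One film and reciprocal optics suffice to reach it.

At the optimum $\gamma|u_j|^2=1$. A wave sent backward from either detector would thus be absorbed completely, as in a coherent perfect absorber [15]. An ordinary critically coupled cavity shares this property but has $P=1/4$. The loop has it at any $P$.

**Table I.** Efficiency $E/E_0$ for thin films, evaluated from the closed formulas.

| $P$ | Resonant cavity, $\epsilon^4$ | With matched pump, $\epsilon^2$ | Upper bound for any planar stack, Eq. (17) | Loop and matched pump, $\epsilon$ |
|---|---|---|---|---|
| 0.86 | $5.3\times10^{-3}$ | $7.3\times10^{-2}$ | $9.2\times10^{-2}$ | 0.27 |
| 0.95 | $9.5\times10^{-5}$ | $9.7\times10^{-3}$ | $2.7\times10^{-2}$ | 0.099 |
| 0.98 | $2.5\times10^{-6}$ | $1.6\times10^{-3}$ | $1.0\times10^{-2}$ | 0.040 |

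At $P=0.86$ the optimum is 51 times the efficiency of the resonant cavity and 3.7 times that with a matched pump. At $P=0.98$ these factors are $1.6\times10^4$ and 25.

The value 0.86 is the performance reported in Ref. [5] for a 72-nm layer. That layer has many levels, so its gain follows from Eq. (27) and not from the table.

### C. Bandwidth and losses

Condition (25) holds at the resonances of the loop. Let both frequencies have the same round-trip time $T$, and let the bare quantities be constant over the range considered. Detuning the two photons by $\pm\delta\omega$ gives $z_{1,2}=\rho e^{\pm i\phi}$ with $\phi=T\delta\omega$. Equation (23) becomes

$$
S=\frac{S^0}{\tau^2(1+X^2)^2},\qquad X=\frac{2\rho\,|\sin(\phi/2)|}{\tau^2}. \tag{32}
$$

For the film of Sec. IV B with $\eta>1/2$, we have $h=g^\dagger$, $r=1-2\eta=-\rho$, and $\zeta=S^0/\rho$. Equation (24) gives

$$
n_1=\frac{(X^2+\tau^{-2})\,n_1^0-X^2S^0/\rho}{1+X^2}\le\frac{n_1^0}{\tau^2(1+X^2)},
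$$

where we used $S^0/n_1^0=\eta\ge\rho$. The same holds for $n_2$, and therefore

$$
\eta_j(\delta\omega)\ge\frac{\eta}{1+X^2}. \tag{33}
$$

For $X\le0.1$, both the signal and the performance stay within 2% of their central values. At $P=0.86$ this window has a full width of about $0.01/T$, or 100 MHz for $T=100$ ps. It recurs at every free spectral range.

The average of Eq. (32) over $\phi$ is $S^0(1+\rho^4)/(1+\rho^2)^3$, which is less than $S^0$. The loop thus raises the rate per mode within narrow lines, but not the rate integrated over a broad band. Its use is in spectrally filtered sources.

Losses in the external optics are already covered by Sec. III. Loss at the dichroic mirrors on reflection only restricts the admissible $\rho$, and it leaves $P$ unchanged under condition (25). A one-way power transmission $t_a$ of the arms can be included in the bare source. It multiplies each $\eta_j$ by $t_a$, as it would without the loop, and it changes the loop gain to $1/(1-t_a^2R)$.

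## V. Summary

We have shown that the efficiency of any planar RHPS source can be raised by $1/(1-R)$, beyond the gain from matching the pump, at no cost in performance or entanglement. The enhancement comes from recycling both frequencies in a Sagnac loop while the heralded photon interferes destructively at its recycling mirror.

For thin films this construction is optimal among all passive surroundings, and the exact trade-off is $E=4E_0\sqrt P(1-\sqrt P)$. As the ideal performance is approached, the efficiency falls linearly in $1-P$. It falls quadratically with separate pump coupling, and as the fourth power in a resonant cavity.

These statements hold within the approximations of Ref. [5], which omit pump depletion and incoherent luminescence. For thick films we have proved both the enhancement (27) and the bound (13), but not that they meet. The bound uses only Eqs. (1), (2), and (4), so it also applies to other parametric sources with a uniform intrinsic loss.
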